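\documentclass[prd,aps,a4paper,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\def\nn{\nonumber}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}

\title{Kaluza-Klein modes and the scalar self-force in a Top-Star spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scalar self-force on a point charge in circular geodesic motion around a Topological Star. Existing computations smear the charge along the compact direction and keep only the massless Kaluza-Klein mode. Here we sum the whole tower. At large orbital radius the massive modes produce an attractive inverse-square force, which appears three Post-Newtonian orders before the smeared one. We express their contribution to all orders in terms of heat-kernel coefficients, and evaluate the force explicitly through seventh order in the inverse radius. Their contribution to the energy loss is exponentially small. We also determine, without any expansion, for which orbits the mode sum exists. It does whenever $\Omega R_y\le2$, where $\Omega$ is the orbital frequency and $R_y$ the radius of the compact circle. Above this threshold it exists outside a set of radii of Hausdorff dimension zero, but it diverges on a dense set of radii, even for a smeared charge.
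\end{abstract}

\maketitle

\section{Introduction}

A small body orbiting a massive one accumulates information on the central object over many cycles. Extreme mass ratio inspirals are therefore natural probes of horizonless alternatives to Black Holes (BHs). To use them in this way one needs the self-force on the small body, and a scalar charge is the simplest model in which it can be computed.

Topological Stars (TSs) \cite{BH} are a convenient setting. They solve the 5D Einstein-Maxwell equations, and they end smoothly at a `cap' where a compact circle shrinks to zero size. Bianchi, Bini and Di Russo \cite{BBD1} adapted the Mano-Suzuki-Takasugi (MST) formalism to this geometry and obtained the regularized field of a scalar charge on a circular orbit as a Post-Newtonian (PN) series. They then computed the radial force through order $u^{13/2}$, where $u=r_s/2r_0$ is the dimensionless inverse radius \cite{BBD2}, and treated unbound orbits \cite{BBD3,BBD4}. Melis, Brito and Pani \cite{MBP} computed the flux numerically and found sharp resonances for stars close to the BH limit. Scalar waves on rotating TSs have been studied in \cite{CDY}.

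All these works keep only the massless Kaluza-Klein (KK) mode. This is exact for a string wound around the circle, whereas a point particle excites the entire tower. The extension to nonzero KK momentum is left open in \cite{BBD1,BBD2}, and the massive modes are set aside in \cite{BBD2,MBP} because they decay quickly. Moreover, the convergence of the sum over multipoles is inferred from PN expansions or from the lowest few terms.

The purpose of this paper is to solve the problem for the point particle. The fast decay of the massive modes does suppress their radiation. It does not suppress their self-force, which is in fact dominant at large distance:
\beq
\label{lead}
F_r=-\frac{q^2\,r_b}{24\pi R_y^2\,(r_0-r_b)^2}+O(u^5\ln u)\,.
\eeq
The smeared force starts only at order $u^5$. The full result is given in Eqs.~\eqref{master}, \eqref{psiPN} and \eqref{FPN}. To control the sum we need bounds on the radial solutions that are uniform in all mode numbers. The same bounds show that the mode sum exists for every orbit with $\Omega R_y\le2$, and that this threshold is sharp.

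Several ingredients come from other contexts. We regularize with the Hadamard form of an elliptic Green function, as done for static charges in 5D and beyond \cite{BPN,TF,HFT}. The analogy between self-energy and vacuum polarization was exploited in \cite{FZ}. We sum the tower by the conformal method that Dowker and Kennedy \cite{DK} and Page \cite{Page} developed for thermal fields, with the KK circle in place of Euclidean time. The interaction of a body with its own images is familiar from small BHs on a circle of fixed size \cite{CGR}. Finally, stable light rings are known to support very long-lived modes \cite{Cardoso,Keir}. Their effect on the mode sum turns out to be a small-denominator problem, which we treat by the measure and category arguments used for Liouville numbers \cite{Oxtoby}.

The paper is organized as follows. Section II introduces the background, the orbit and the mode sum. In Section III we bound the In and Up solutions at large mode numbers, and in Section IV we use these bounds to decide when the sum converges. In Section V we regularize the 5D field and sum the KK tower. Section VI contains the PN expansions of the self-field and the self-force. The computation of the second heat-kernel coefficient is given in Appendix A.

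\section{Top star metric and scalar source}

The metric reads
\beq
ds^2=-f_s\,dt^2+\frac{dr^2}{f_sf_b}+r^2(d\theta^2+\sin^2\theta\,d\phi^2)+f_b\,dy^2\,,\qquad f_{s,b}=1-\frac{r_{s,b}}{r}\,,
\eeq
with $r\ge r_b>r_s>0$ and $y\sim y+2\pi R_y$. Smoothness at the cap $r=r_b$ fixes
\beq
R_y^2=\frac{4r_b^3}{r_b-r_s}\,.
\eeq
We write $\Delta=r^2f_sf_b$ and $\alpha=r_b/r_s$. The Ricci tensor is diagonal,
\beq
\label{ricci}
R^t{}_t=R^r{}_r=R^y{}_y=-\frac{r_br_s}{2r^4}\,,\qquad R^\theta{}_\theta=R^\phi{}_\phi=\frac{r_br_s}{r^4}\,.
\eeq

\subsection{Circular geodesics}

The particle moves at $r=r_0>\max(r_b,3r_s/2)$, $\theta=\pi/2$, $y=0$, with velocity $U=\Gamma(\partial_t+\Omega\partial_\phi)$, where \cite{BBD1}
\beq
\Omega^2=\frac{r_s}{2r_0^3}\,,\qquad \Gamma^2=\frac1{1-3u}\,,\qquad u=\frac{r_s}{2r_0}\,.
\eeq
The function $f_s/r^2$ is the squared angular velocity of light along a circle of radius $r$. Its only critical point is a maximum at $3r_s/2$, and at the cap it equals $4/R_y^2$. The orbit therefore outruns light at the cap when
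\beq
\label{rc}
\Omega R_y>2\,,\qquad\text{i.e.}\qquad r_0<r_c\equiv\tfrac12\,(r_sR_y^2)^{1/3}\,.
\eeq
Such orbits exist if and only if $\alpha<3/2$, that is, when the cap is a stable light ring. They include stable orbits ($r_0>3r_s$) if in addition $\alpha^3>54(\alpha-1)$, i.e. $\alpha\lesssim1.0196$.

\subsection{Mode decomposition}

The field obeys
\beq
\Box\psi=-4\pi q\int\frac{d\tau}{\sqrt{-g}}\,\delta^{(5)}(x-x_p(\tau))\,.
\eeq
Separating variables, with $\omega=m\Omega$, $p=n/R_y$ and $L=\ell(\ell+1)$, gives
\beq
\label{modesum}
\psi=\frac{2q}{\Gamma R_y}\sum_{\ell mn}G_{\ell mn}(r,r_0)\,Y_{\ell m}(\theta,\phi-\Omega t)\,Y^*_{\ell m}(\tfrac\pi2,0)\,e^{ipy}\,,
\eeq
where
\beq
\label{radial}
-\partial_r(\Delta\,\partial_rG)+VG=\delta(r-r')\,,\qquad V=L+\frac{p^2r^2}{f_b}-\frac{\omega^2r^2}{f_s}\,.
\eeq
The $n=0$ part of \eqref{modesum} is the smeared field of \cite{BBD1,BBD2}.

Let $R_{\rm in}\sim(r-r_b)^{|n|/2}$ be the real homogeneous solution that is regular at the cap. Let $R_{\rm up}$ be outgoing at infinity if $\omega^2>p^2$, and decaying otherwise. In terms of $Z=\Delta R'/R$ we have
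\beq
\label{Gdiag}
G(r,r')=\frac{R_{\rm in}(r_<)R_{\rm up}(r_>)}{\Delta\,(R_{\rm in}'R_{\rm up}-R_{\rm in}R_{\rm up}')}\,,\qquad G(r,r)=\frac{1}{Z_{\rm in}-Z_{\rm up}}\,.
\eeq
The Wronskian never vanishes. If $\omega^2>p^2$, the conserved current $|R_{\rm up}|^2\,\im Z_{\rm up}$ is nonzero and has the sign of $\omega$, while $R_{\rm in}$ is real. If $\omega^2\le p^2$, then $V\ge0$ everywhere because $f_b<f_s$. Integrating
\beq
\label{posit}
(\Delta RR')'=\Delta R'^2+VR^2
\eeq
from the cap and from infinity then gives $Z_{\rm in}\ge0>Z_{\rm up}$.

The radiated power is
\beq
\label{power}
{\cal P}=\frac{2q^2}{\Gamma^2R_y}\sum_{\ell mn}m\Omega\;\im G_{\ell mn}(r_0,r_0)\,|Y_{\ell m}(\tfrac\pi2,0)|^2\,.
\eeq
It needs no regularization, and all its terms are non-negative.

\section{In and Up solutions at large mode numbers}

\subsection{A shell around the orbit}

The orbit is timelike, so we can choose radii
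\beq
\max(r_b,3r_s/2)<r_1<r_2<r_0<r_3<r_4
\eeq
and $\eta>0$ such that $\Omega^2r^2\le(1-\eta)f_s$ on the shell $[r_1,r_4]$. The same choice works for all orbits with $r_0$ in a small closed interval $I\subset(r_2,r_3)$. In this section and the next we set $r_1=1$ and define
\beq
\lambda^2=L+p^2\,.
\eeq
The letters $c$, $C$ denote positive constants that may change from line to line, and that depend neither on the mode nor on $r_0\in I$.

For distant orbits we take $r_1:r_2:r_0:r_3:r_4=1:2:3:4:5$. Then $r_s$, $r_b$ and $\Omega$ tend to zero in these units, and all constants in this section are uniform as $u\to0$.

Since $m^2\le L$, we have $V\ge\eta\lambda^2$ on the shell. With $dz=dr/\Delta$ the homogeneous equation becomes $R_{zz}=\Delta V R$, where $\Delta V\ge\kappa^2$ and $\kappa=c\lambda$. For a complex solution this implies $|R|_{zz}\ge\kappa^2|R|$, and $\re Z=|R|_z/|R|$.

Suppose that $\pm\re Z(z')\ge0$. Comparison with the equation with constant coefficients gives, at all points of the shell with $\pm(z-z')\ge0$,
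\bea
\label{comp}
|R(z)|&\ge&|R(z')|\cosh\kappa(z-z')+\kappa^{-1}\big||R|_z(z')\big|\sinh\kappa|z-z'|\,,\nn\\
\pm\re Z(z)&\ge&\kappa\tanh\kappa|z-z'|\,.
\eea
Thus a solution that starts to grow in either direction keeps growing exponentially.

\subsection{Up solution}

Let us show that there is a $\lambda_0$ such that
\beq
\label{upbound}
\re Z_{\rm up}(r_3)<0\,,\qquad|\im Z_{\rm up}(r_3)|\le C\lambda\qquad\text{for all modes with }\lambda\ge\lambda_0\,.
\eeq
For $\omega^2\le p^2$ this follows from Section II. For $\omega^2>p^2$ we may take $\omega>0$, by complex conjugation. We have $p^2<L\Omega^2<L$, hence $\lambda^2\le2L$.

Introduce $dr_*=dr/(f_s\sqrt{f_b})$ and $\Psi=wR_{\rm up}$, with $w=rf_b^{1/4}$. Denoting $d/dr_*$ by a dot,
\beq
\ddot\Psi+(\omega^2-W)\Psi=0\,,\qquad W=\frac{Lf_s}{r^2}+p^2\frac{f_s}{f_b}+\frac{\ddot w}{w}\,.
\eeq
The last term does not depend on the mode, and its $r$-derivative is $O(r^{-4})$. Therefore, for $r\ge r_1$ and large $\lambda$,
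\beq
\label{repulsive}
-\frac{dW}{dr}=\frac{L(2r-3r_s)}{r^4}+\frac{p^2(r_b-r_s)}{(r-r_b)^2}+O(r^{-4})\ge\frac{c\lambda^2}{r^3}\,.
\eeq

Set $k=\sqrt{\omega^2-p^2}$. At infinity $\Psi$ is bounded, $\dot\Psi-ik\Psi\to0$ and $W\to p^2$. The equation for $\Psi$ implies
\beq
\frac{d}{dr_*}\Big[|\dot\Psi-ik\Psi|^2-(W-p^2)|\Psi|^2\Big]=-\dot W\,|\Psi|^2\,,
\eeq
which is an energy identity of the kind used in decay estimates for BHs \cite{DR}. Integrating it from $r_3$ to infinity we find
\beq
\label{energy}
|\dot\Psi-ik\Psi|^2_{r_3}+\int_{r_3}^\infty\Big(-\frac{dW}{dr}\Big)|\Psi|^2dr=(W-p^2)|\Psi|^2_{r_3}\le C\lambda^2|\Psi(r_3)|^2\,.
\eeq
Both terms on the left are non-negative. The first gives $|\dot\Psi/\Psi|\le C\lambda$ at $r_3$, and hence the bound on $\im Z_{\rm up}$.

If $\re Z_{\rm up}(r_3)\ge0$, Eqs.~\eqref{comp} and \eqref{repulsive} show that the interval $[r_3,r_4]$ contributes at least $c\lambda^2e^{c\lambda}|\Psi(r_3)|^2$ to the integral. This contradicts \eqref{energy} for large $\lambda$, and \eqref{upbound} follows.

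\subsection{Localization of the Green function}

Let $G^D$ be the Green function of \eqref{radial} with Dirichlet conditions at $r_2$ and $r_3$, and let $H=G-G^D$. We call a mode with $\lambda\ge\lambda_0$ \emph{good} if
\beq
\label{good}
0\le Z_{\rm in}(r_2)<\infty\,.
\eeq

Consider a good mode and a point $r'\in I$. Eqs.~\eqref{comp} and \eqref{upbound} give $Z_{\rm in}(r')\ge c$ and $\re Z_{\rm up}(r')\le0$, so that $|G(r',r')|\le C$. Applying \eqref{comp} again,
\beq
|G(r_2,r')|=|G(r',r')|\,\frac{|R_{\rm in}(r_2)|}{|R_{\rm in}(r')|}\le Ce^{-c\lambda}\,,\qquad
|G(r_3,r')|=|G(r',r')|\,\frac{|R_{\rm up}(r_3)|}{|R_{\rm up}(r')|}\le Ce^{-c\lambda}\,.
\eeq
These are the boundary values of $H(\cdot,r')$. This function solves the homogeneous equation, so its modulus is convex in $z$. Hence
\beq
\label{Hbound}
|H(r,r')|\le Ce^{-c\lambda}\,,\qquad r,r'\in I\,.
\eeq
Since $H$ solves the homogeneous equation in both arguments, each radial derivative costs only a power of $\lambda$. The same is true of the derivatives of the harmonics in \eqref{modesum}.

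\section{Convergence of the mode sum}

For fields that depend on $t$ and $\phi$ only through $\phi-\Omega t$, the wave operator is elliptic on the shell. Replacing $G$ by $G^D$ in \eqref{modesum} gives the Green function of an elliptic Dirichlet problem, which exists and is real. It carries the entire singularity at the particle.

We call an orbit \emph{regular} if the remaining series, built from $H$, converges absolutely near the particle together with all its derivatives. On a regular orbit the power ${\cal P}$ is finite, and so are the self-field and self-force defined in Section V. By \eqref{Hbound}, an orbit is regular if all but finitely many modes are good. We will prove the following statements.

\begin{itemize}
\item[(A)] Every orbit with $\Omega R_y\le2$ is regular.
\item[(B)] In the range $\Omega R_y>2$, the radii of the orbits that are not regular form a set of Hausdorff dimension zero.
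\item[(C)] This set nevertheless contains a dense $G_\delta$ subset of that range (a dense countable intersection of open sets). On it ${\cal P}=\infty$, and the real and imaginary parts of $G_{\ell\ell0}(r_0,r_0)$ both grow exponentially along a sequence of values of $\ell$. Furthermore, ${\cal P}$ is unbounded on every interval of the range, even when restricted to regular orbits.
\end{itemize}

\subsection{Orbits below the threshold}

If $\Omega R_y\le2$, the inequality $\Omega^2\le f_s/r^2$ holds at $r_b$ and at $r_2$. Since $f_s/r^2$ has no local minimum, it holds in between. Thus $V\ge L-m^2\ge0$ on $(r_b,r_2]$, and Eq.~\eqref{posit} shows that every mode with $\lambda\ge\lambda_0$ is good. This proves (A).

\subsection{Typical orbits above the threshold}

Let us parametrize the orbits in $I$ by $\Omega$, and fix a mode with $\lambda\ge\lambda_0$. If $m=0$, then $V\ge0$ and the mode is always good. Otherwise introduce the Pr\"ufer angle $\vartheta$ by
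\beq
R_{\rm in}=M\sin\vartheta\,,\qquad\Delta R_{\rm in}'=M\cos\vartheta\,,\qquad M>0\,.
\eeq
It starts in $(0,\pi/2]$ at the cap, and it crosses a multiple of $\pi$, always upwards, at each zero of $R_{\rm in}$. Differentiating the radial equation with respect to $\Omega$ and integrating from the cap gives
\beq
\label{prufer}
\frac{\partial\vartheta(r_2)}{\partial\Omega}=\frac{2m^2\Omega}{M(r_2)^2}\int_{r_b}^{r_2}\frac{r^2R_{\rm in}^2}{f_s}\,dr>0\,.
\eeq

The mode fails to be good precisely when $\vartheta(r_2)\in(\pi/2,\pi]$ modulo $\pi$. In that case $|R_{\rm in}|$ grows inwards from $r_2$. For $\kappa\ge1$, Eq.~\eqref{comp} gives on $[r_1,r_2]$
\beq
|R_{\rm in}(z)|\ge\kappa^{-1}M(r_2)\sinh\kappa(z_2-z)\,.
\eeq
The right-hand side of \eqref{prufer} is then at least $ce^{c\lambda}$. Each passage of $\vartheta(r_2)$ through $(\pi/2,\pi]$ therefore occupies an interval of $\Omega$ of length at most $Ce^{-c\lambda}$.

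To count the passages, note that $\Delta\ge(r_b-r_s)(r-r_b)$ and $-V\le C\lambda^2$ on $(r_b,r_2]$. Sturm comparison with the Bessel function $J_0(C\lambda\sqrt{r-r_b})$ yields
\beq
\label{bessel}
\#\{\text{zeros of }R_{\rm in}\text{ in }(r_b,r_b+\delta]\}\le1+C\lambda\sqrt\delta\,,\qquad0<\delta\le r_2-r_b\,.
\eeq
Thus $0<\vartheta(r_2)\le C\lambda$, and by monotonicity there are at most $C\lambda$ passages.

An orbit that is not regular belongs to infinitely many of these intervals. For every $d>0$ the sum of the $d$-th powers of their lengths is bounded by
\beq
C\sum_{\ell mn}\lambda\,e^{-cd\lambda}<\infty\,.
\eeq
The tails of this series give covers of arbitrarily small $d$-dimensional measure. Since countably many intervals $I$ cover the whole range, (B) follows.

\subsection{Resonant orbits}

Let $I$ lie in the range $\Omega R_y>2$, and consider the modes with $n=0$ and $m=\ell$. For them
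\beq
V=\ell-\ell^2\Big(\frac{\Omega^2r^2}{f_s}-1\Big)\,,
\eeq
and the bracket is positive near the cap. At fixed $\Omega$, the number of zeros of $R_{\rm in}$ in $(r_b,r_0)$ is $\ell S(\Omega)+o(\ell)$, with
\beq
S(\Omega)=\frac1\pi\int_{r_b}^{r_2}\frac{dr}{\sqrt\Delta}\,\Big[\max\Big(\frac{\Omega^2r^2}{f_s}-1,\,0\Big)\Big]^{1/2}\,.
\eeq
To see this, compare with equations with constant coefficients on each piece of a partition of $[r_b+\delta,r_2]$, and use \eqref{bessel} near the cap. Then let $\ell\to\infty$, refine the partition, and let $\delta\to0$. The interval $[r_2,r_0]$ contains at most one zero, since $V>0$ there.

The function $S$ is strictly increasing. Hence, on any subinterval of $I$ and for all sufficiently large $\ell$, the continuous function $\Omega\mapsto\vartheta(r_0(\Omega),\Omega)$ changes by more than $2\pi$. Meanwhile $Z_{\rm up}(r_0)$ stays finite and continuous. By the intermediate value theorem the subinterval contains an orbit on which
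\beq
Z_{\rm in}(r_0)=\cot\vartheta=\re Z_{\rm up}(r_0)+\im Z_{\rm up}(r_0)\,.
\eeq
On this orbit Eq.~\eqref{Gdiag} becomes
\beq
G_{\ell\ell0}(r_0,r_0)=\frac{1+i}{2\,\im Z_{\rm up}(r_0)}\,.
\eeq
Conservation of the current, together with \eqref{comp} and \eqref{upbound}, gives
\beq
0<\im Z_{\rm up}(r_0)=\im Z_{\rm up}(r_3)\,\frac{|R_{\rm up}(r_3)|^2}{|R_{\rm up}(r_0)|^2}\le C\ell\,e^{-c\ell}\,.
\eeq

It follows that, for some $c>0$ depending only on $I$, the open sets
\beq
O_j=\big\{\,r_0:\ \re G_{\ell\ell0}(r_0,r_0)>e^{c\ell}\ \text{ and }\ \im G_{\ell\ell0}(r_0,r_0)>e^{c\ell}\ \text{ for some }\ell\ge j\,\big\}
\eeq
are dense in $I$. By Baire's theorem their intersection is a dense $G_\delta$. Moreover
\beq
|Y_{\ell\ell}(\tfrac\pi2,0)|^2=\frac{2\ell+1}{4\pi}\binom{2\ell}{\ell}4^{-\ell}\ge\frac1{4\pi}\,.
\eeq
All terms in \eqref{power} are non-negative, so ${\cal P}\ge c\,e^{cj}$ on $O_j$, and ${\cal P}=\infty$ on the intersection. Finally, by (B), every $O_j$ contains regular orbits in every subinterval. This proves (C).

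Only modes with $n=0$ were used, so (C) also applies to the smeared source. Mode-sum regularization cannot remove this divergence, because it subtracts terms that grow at most polynomially in $\ell$.

\section{Self-field of a localized charge}

We now consider distant orbits, $u\to0$ at fixed $\alpha$, which are regular by (A). It is convenient to treat $r_0$ and $\Omega$ as independent, with $\Omega^2r_0^2=O(u)$, and to impose the geodesic condition at the end.

\subsection{Regularization}

The Killing vector $\xi=\partial_t+\Omega\partial_\phi$ has norm $\xi\cdot\xi=-N^2$, with
\beq
N^2=f_s-\Omega^2r^2\sin^2\theta\,,
\eeq
and $N_0=1/\Gamma$ at the particle. On the shell, the space of its integral curves carries the Riemannian metric
\beq
h=\frac{dr^2}{f_sf_b}+r^2d\theta^2+\frac{f_sr^2\sin^2\theta}{N^2}\,d\tilde\phi^2+f_b\,dy^2\,,\qquad\tilde\phi=\phi-\Omega t\,.
\eeq
Let $D$ be its covariant derivative. Then $\Box\psi=N^{-1}D^i(ND_i\psi)$, and the substitution $\psi=4\pi q\,(N_0/N)^{1/2}\,{\cal G}(x,x_0)$ leads to
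\beq
(-D^2+P)\,{\cal G}=\delta_h(x,x_0)\,,\qquad P=N^{-1/2}D^2N^{1/2}\,.
\eeq

Near the source, any Green function of this 4D elliptic operator has the Hadamard form
\beq
\label{hadamard}
{\cal G}=\frac1{4\pi^2}\Big[\frac{\cal U}{\sigma^2}+{\cal V}\ln\frac\sigma\epsilon\Big]+{\cal W}\,.
\eeq
Here $\sigma$ is the geodesic distance, $\epsilon$ is a fixed length and ${\cal W}$ is smooth. The coefficient ${\cal U}$ is the square root of the Van Vleck determinant. Both ${\cal U}$ and ${\cal V}$ are locally determined and symmetric in their arguments \cite{Moretti}, with
\beq
\label{UV}
{\cal U}=1+\tfrac1{12}R^h_{ij}\sigma^i\sigma^j+O(\sigma^3)\,,\qquad{\cal V}(x,x)=-\tfrac12A\,,\qquad A=\tfrac16R_h-P\,,
\eeq
where $\sigma^i$ is the separation vector.

We define the regular field and the self-force by
\beq
\psi^R=4\pi q\,(N_0/N)^{1/2}\,{\cal W}(x,x_0)\,,\qquad F_\mu=q\,\partial_\mu\psi^R\big|_{x=x_0}\,.
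\eeq
This is the stationary counterpart of the prescription for static charges of \cite{BPN,TF,HFT}. The freedom in it is discussed in Section VI.

By \eqref{modesum} and \eqref{Gdiag}, ${\cal G}$ is symmetric under exchange of the two radii when the other coordinates coincide, and so is ${\cal W}$. On a geodesic $\partial_rN=0$. Therefore
\beq
\label{force}
F_r=2\pi q^2\,\partial_r\big[{\cal W}(x,x)\big]=\frac q2\,\frac{\partial\psi^R(r_0,\Omega)}{\partial r_0}\bigg|_\Omega\,,
\eeq
where $\psi^R(r_0,\Omega)$ is the value at the particle.

\subsection{Summing the KK tower}

Every mode with $n\ne0$ has $\lambda\ge|n|\,r_0/3R_y$, which exceeds $\lambda_0$ for small $u$. All these modes are therefore good. By \eqref{Hbound}, replacing $G$ by $G^D$ in all of them changes the field and its derivatives by $O(e^{-cr_0/R_y})$. It remains to evaluate the Dirichlet Green function.

Write $h=f_b\,(\gamma+dy^2)$, where $\gamma$ is a 3D metric independent of $y$. The operator $D^2-R_h/6$ is conformally covariant, so ${\cal G}=[f_b(r)f_b(r_0)]^{-1/2}\,\hat{\cal G}$, with
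\beq
(-\partial_y^2+{\cal O})\,\hat{\cal G}=\delta_\gamma\,\delta(y)\,,\qquad{\cal O}=-D_\gamma^2+\tfrac16R_\gamma-f_bA\,.
\eeq
With Dirichlet conditions ${\cal O}$ is a positive operator. Let $K(s)$ be the diagonal value of the kernel of $e^{-s{\cal O}}$ at an interior point. We use the standard heat-kernel expansion \cite{Vass}: for every $J$,
\beq
\label{heat}
K(s)=(4\pi s)^{-3/2}\Big[1+\sum_{k=1}^{J-1}a_ks^k+O\big(s^J/r_0^{2J}\big)\Big]\,,\qquad a_1=f_bA\,.
\eeq
The $a_k$ are universal local expressions in the curvature of $\gamma$ and the potential, and the expansion may be differentiated with respect to the point.

For $J\ge2$ the estimate holds for all $s>0$, because $K$ decreases with $s$. It is uniform as $u\to0$, because in units of $r_0$ the operator ${\cal O}$ converges smoothly to the flat Laplacian on a fixed shell.

Let us separate the two points along $y$ only. Then
\beq
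\hat{\cal G}=\frac1{2\pi R_y}\int_0^\infty ds\,K(s)\sum_ne^{-p^2s+ipy}\,.
\eeq
The term $(4\pi s)^{-3/2}$ in $K$ gives the Green function of flat $\mathbb{R}^3\times S^1$, which is the image sum $\sum_j[4\pi^2(y+2\pi jR_y)^2]^{-1}$. Hence
\beq
\hat{\cal G}=\frac1{16\pi^2R_y^2\sin^2(y/2R_y)}+\frac1{2\pi R_y}\sum_ng_n\,e^{ipy}\,,\qquad
g_n=\int_0^\infty ds\,e^{-p^2s}\big[K(s)-(4\pi s)^{-3/2}\big]\,.
\eeq
For $n\neq0$, Eq.~\eqref{heat} gives
\beq
g_n=\sum_{k=1}^{J-1}\frac{(2k-3)!!\;a_k}{2^{k+2}\pi\,|p|^{2k-1}}+O\big(|p|^{1-2J}r_0^{-2J}\big)\,.
\eeq
The term $k=1$ is summed with $\sum_{n\ne0}e^{ipy}/|n|=-2\ln|2\sin(y/2R_y)|$. The other terms and the remainder converge uniformly in $y$. As $y\to0$ we find
\bea
\label{Ghat}
\hat{\cal G}&=&\frac1{4\pi^2y^2}+\frac{g_0}{2\pi R_y}+\frac1{48\pi^2R_y^2}+\frac{a_1}{8\pi^2}\ln\frac{R_y}{|y|}\nn\\
&+&\sum_{k=2}^{J-1}\frac{(2k-3)!!\,\zeta(2k-1)}{2^{k+2}\pi^2}\,a_kR_y^{2k-2}+O\Big(\frac{R_y^{2J-2}}{r_0^{2J}}\Big)+o(1)\,.
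\eea

The number $g_0$ is the finite part of the 3D Green function of ${\cal O}$, whose singular part is a smooth function divided by the geodesic distance. A singular field of this form is exactly what the usual mode-sum subtraction removes \cite{BO}. Thus $g_0$, together with the $n=0$ part of $H$, gives the regularized smeared field of \cite{BBD1}. We denote it by $\psi^R_0$, and the corresponding force by $F^0_\mu$.

Next we subtract the singular terms of \eqref{hadamard}, which refer to the metric $h$. Put $\beta=\frac12\ln f_b$. The arc of the $y$-circle between the two points has length $l=\sqrt{f_b}\,|y|$ and geodesic curvature $|D\beta|$. The Ricci curvature of $h$ along it is $-D^2\beta$. Therefore $\sigma^2=l^2-|D\beta|^2l^4/12+\ldots$, and by \eqref{UV}
\beq
\label{Xdef}
\frac{\cal U}{\sigma^2}=\frac1{f_by^2}+\frac X{12}+o(1)\,,\qquad X=|D\beta|^2-D^2\beta\,.
\eeq
The poles and the logarithms of $y$ cancel between \eqref{hadamard} and ${\cal G}=\hat{\cal G}/f_b$. We obtain $\psi^R=\psi_0^R+\psi^{\rm KK}$, with
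\beq
\label{master}
\psi^{\rm KK}=\frac q\pi\Bigg[\frac1{12R_y^2f_b}-\frac X{12}+\frac A2\ln\frac{R_y\sqrt{f_b}}\epsilon
+\sum_{k=2}^{J-1}\frac{(2k-3)!!\,\zeta(2k-1)}{2^kf_b}\,a_kR_y^{2k-2}+O\Big(\frac{R_y^{2J-2}}{r_0^{2J}}\Big)\Bigg]\,.
\eeq
This holds for every $J\ge2$, and it may be differentiated with respect to $r_0$ at fixed $\Omega$.

\subsection{Explicit coefficients}

Extend $U=\xi/N$ to the shell. Let ${\sf a}_i=D_i\ln N$ be its acceleration and $\varpi_{ij}$ its vorticity, with $\varpi^2=\varpi_{ij}\varpi^{ij}$. The reduction along a Killing vector \cite{Geroch} gives
\beq
\label{reduction}
R_{UU}=\frac{D^2N}N+\varpi^2\,,\qquad R^h_{ij}=R_{ij}+\frac{D_iD_jN}N-2\varpi_{ik}\varpi_j{}^k\,,\qquad R_h=R+2R_{UU}-3\varpi^2\,.
\eeq
Since $P=D^2N/2N-{\sf a}^2/4$, the vorticity drops out of $A$. Using \eqref{ricci},
\beq
\label{Aexp}
A=\frac{R-R_{UU}}6+\frac{{\sf a}^2}4=\frac{{\sf a}^2}4-\frac{r_br_s\Omega^2\sin^2\theta}{4r^2N^2}\,.
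\eeq
Similarly, $D^2\beta=\Box\beta-{\sf a}\cdot D\beta$ and $\Box\beta=r_br_s/2r^4$, so that
\beq
\label{Xexp}
X=\frac{r_b^2f_s}{4r^4f_b}-\frac{r_br_s}{2r^4}+\frac{r_bf_s\,(r_s-2\Omega^2r^3\sin^2\theta)}{4r^4N^2}\,.
\eeq
Both expressions are exact. In Appendix A we show that, on the equator,
\beq
\label{a2}
a_2=\frac{3r_s(r_s+2r_b)}{20\,r^6}+O(u^3/r^4)\,.
\eeq
Finally, $a_3$ vanishes for $r_s=r_b=\Omega=0$ and depends smoothly on the small parameters. Hence $a_3=O(u/r^6)$.

The local terms of \eqref{master} can be checked in two cases. First, consider a static charge at distance $\rho$ from the tip of a flat cone of angle $2\pi/j$. The local radius $R_y\sqrt{f_b}$ is then $\rho/j$, while $X=1/\rho^2$ and $A=0$. The formula gives $q(j^2-1)/12\pi\rho^2$, in agreement with the exact image sum
\beq
\sum_{i=1}^{j-1}\frac{q}{4\pi\rho^2\sin^2(\pi i/j)}\,.
\eeq
Second, for $r_s=\Omega=0$ the metric $h$ is Euclidean Schwarzschild with mass $r_b/2$. Then $A=0$, and the first two terms of $\psi^{\rm KK}/4\pi q$ add up to $(1-r_b^4/r^4)/(192\pi^2r_b^2f_b)$. This is Page's approximation to the vacuum polarization \cite{Page}.

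\section{Self-force in PN form}

Let us now impose the geodesic condition and use
\beq
R_y^2=\frac{4\alpha^3r_s^2}{\alpha-1}\,,\qquad f_s=1-2u\,,\qquad f_b=1-2\alpha u\,,\qquad\Lambda\equiv\ln\frac{R_y\sqrt{f_b}}\epsilon\,.
\eeq
Taking $J=4$ in \eqref{master}, the KK contribution to the self-field is
\beq
\label{psiPN}
\psi^{\rm KK}=\frac{q}{\pi r_s^2}\Bigg[\frac{\alpha-1}{48\alpha^3f_b}+\frac\alpha3\Big(2-\frac{\alpha f_s}{f_b}\Big)u^4-2\alpha\Gamma^2\Lambda\,u^5
+\frac{48\zeta(3)}5\,\frac{\alpha^3(2\alpha+1)}{\alpha-1}\,u^6+O(u^7)\Bigg]\,.
\eeq
For comparison, $\psi_0^R$ starts at order $u^3$ \cite{BBD1}.

For the force, the derivative in \eqref{force} must be taken before imposing the geodesic condition. On the geodesic, $N$ and ${\sf a}^2$ have vanishing radial derivative, and Eqs.~\eqref{Aexp} and \eqref{Xexp} give
\bea
A&=&-\frac{r_br_s^2\Gamma^2}{8r_0^5}\,,\qquad\partial_rA=\frac{r_br_s^2\Gamma^2}{4r_0^6}\,,\nn\\
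\partial_rX&=&-\frac{r_b^2f_s}{r_0^5f_b}-\frac{r_b^2(r_b-r_s)}{4r_0^6f_b^2}+\frac{r_br_s}{r_0^5}\Big(2-\frac34\Gamma^2f_s\Big)\,.
\eea
We find $F_r=F_r^0+F_r^{\rm KK}$, with
\bea
\label{FPN}
F_r^{\rm KK}&=&\frac{q^2}{\pi r_s^3}\Bigg[-\frac{\alpha-1}{24\alpha^2f_b^2}\,u^2+\alpha\Big(\frac{4\alpha f_s}{3f_b}-\frac83+\Gamma^2f_s\Big)u^5
+\Big(\frac{2\alpha^2(\alpha-1)}{3f_b^2}+4\alpha\Gamma^2\Lambda\Big)u^6\nn\\
&&\qquad-\Big(\frac{2\alpha^2\Gamma^2}{f_b}+\frac{288\zeta(3)}5\,\frac{\alpha^3(2\alpha+1)}{\alpha-1}\Big)u^7+O(u^8)\Bigg]\,.
\eea
The smeared force $F_r^0$ is $O(u^5\ln u)$, and it has been computed through $u^{13/2}$ in \cite{BBD2}. Eq.~\eqref{FPN} therefore completes the radial force on a point particle to the accuracy available for the smeared source. Its first term is Eq.~\eqref{lead}.

The components $F_\theta$ and $F_y$ vanish by reflection symmetry. The Dirichlet part of ${\cal W}$ is symmetric and its diagonal value does not depend on $\tilde\phi$, so it does not contribute to $F_t=-\Omega F_\phi$. Since it is real, it does not contribute to ${\cal P}$ either. Hence
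\beq
F_t=F_t^0+O(e^{-cr_0/R_y})\,,\qquad{\cal P}={\cal P}^0+O(e^{-cr_0/R_y})\,.
\eeq
The energy loss of a smeared source is thus that of a point particle to all PN orders.

The leading force has a simple interpretation. The charge interacts with its images around a circle of local radius $R_y\sqrt{f_b}$, with energy $-q^2/(24\pi R_y^2f_b)$. The circle shrinks towards the cap, so the charge is attracted. For a particle of mass $\mu$, Kepler's law is modified already at Newtonian order:
\beq
\Omega^2r_0^3=\frac{r_s}2+\frac{q^2r_b}{24\pi\mu R_y^2}\,.
\eeq

Let us finally identify which terms depend on the prescription. As is usual in 5D \cite{BPN,HFT}, the subtraction can be changed by local terms. A change of $\epsilon$ shifts $\psi^R$ by a multiple of $A$. For a spherical body, the covariant terms of the same dimension are ${\sf a}^2$, which does not contribute on a geodesic, and the two invariants
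\beq
R=\frac{r_br_s}{2r_0^4}\,,\qquad R-R_{UU}=-\frac{3r_br_s\Omega^2}{2r_0^2N_0^2}\,.
\eeq
By the Einstein-Maxwell equations these are quadratic in the Maxwell field, so they can be absorbed in the magnetic and electric polarizabilities of the body. They enter the force at orders $u^5$ and $u^6$, with coefficients linear in $\alpha$. The force \eqref{lead}, the terms of \eqref{FPN} that are nonlinear in $\alpha$ and the coefficient of $\Lambda$ are unaffected.

\section{Discussion}

We have removed the restriction to the massless KK mode from the scalar self-force problem for circular orbits around a TS. For a localized charge the massive modes give the leading conservative effect. Their contribution is the asymptotic series \eqref{master}, with a controlled remainder at every order, and its first terms are \eqref{psiPN} and \eqref{FPN}. We have not recomputed the smeared coefficients of \cite{BBD1,BBD2}, which enter additively. We have also adopted the Hadamard prescription as the definition of the point-particle force, without deriving it for a moving body of finite size.

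We have also determined where the mode sum exists. Below the threshold $\Omega R_y=2$ it exists on every orbit. Above it, sharp resonances of the kind found numerically in \cite{MBP} occur on every interval of radii, with heights that grow exponentially with $\ell$. No truncation in $\ell$ can therefore approximate the stationary flux uniformly on any such interval.

This last result concerns a source that stays on the same orbit forever. Long-lived modes take a long time to build up \cite{CD}, and we expect an actual inspiral to cross the high-$\ell$ resonances too quickly to excite them fully. A time-dependent treatment of this regime remains to be carried out. It would also be interesting to extend the KK sum to eccentric orbits, and to metric and vector perturbations.

\appendix

\section{The second heat-kernel coefficient}

In three dimensions the Riemann tensor is determined by the Ricci tensor, and the standard formula \cite{Vass} becomes
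\beq
\label{a2gen}
a_2=\frac1{180}\Big(3R^\gamma_{ij}R_\gamma^{ij}-R_\gamma^2+D_\gamma^2R_\gamma\Big)+\frac12a_1^2+\frac16D_\gamma^2a_1\,.
\eeq
We count $r_s/r$, $r_b/r$ and $\Omega^2r^2$ as first-order quantities, and evaluate \eqref{a2gen} to second order. Let $\varrho=r\sin\theta$, let $\Pi_{ij}$ project orthogonally to the rotation axis, and let $E_{ij}=(\delta_{ij}-3n_in_j)/2r^3$, with $n_i$ the radial unit vector. On the equator
\beq
E_{ij}E_{ij}=\frac3{2r^6}\,,\qquad E_{ij}\Pi_{ij}=-\frac1{2r^3}\,,\qquad\Pi_{ij}\Pi_{ij}=2\,.
\eeq

To first order, $\ln N=\Phi\equiv-r_s/2r-\Omega^2\varrho^2/2$, and
\beq
\partial_i\partial_j\Phi=r_sE_{ij}-\Omega^2\Pi_{ij}\,,\qquad\varpi_{ik}\varpi_{jk}=\Omega^2\Pi_{ij}\,,\qquad\partial_i\partial_j\beta=r_bE_{ij}\,.
\eeq
The conformal rescaling adds $2\partial_i\partial_j\beta$ to the Ricci tensor \eqref{reduction}. Thus $R^\gamma_{ij}=(r_s+2r_b)E_{ij}-3\Omega^2\Pi_{ij}$, and on the equator
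\beq
\label{p1}
3R^\gamma_{ij}R_\gamma^{ij}-R_\gamma^2=\frac{9(r_s+2r_b)^2}{2r^6}+\frac{9\Omega^2(r_s+2r_b)}{r^3}+18\Omega^4\,.
\eeq

The scalar curvature is needed to second order. It is given exactly by
\beq
R_\gamma=f_b\,(R_h-6X)=f_b\,(R+2R_{UU}-3\varpi^2-6X)\,.
\eeq
From $\nabla_\mu\xi_\nu\nabla^\mu\xi^\nu=N^2(\varpi^2-2{\sf a}^2)$ we get
\bea
\varpi^2&=&\frac{2\Omega^2(\cos^2\theta+f_sf_b\sin^2\theta)-\frac12f_bf_s'^2}{N^2}+2{\sf a}^2\nn\\
&\simeq&2\Omega^2+4\Omega^4\varrho^2+\frac{2\Omega^2}r\big[r_s-(2r_s+r_b)\sin^2\theta\big]\,.
\eea
Using $R+2R_{UU}\simeq3r_br_s/2r^4$ and Eq.~\eqref{Xexp},
\beq
R_\gamma\simeq-6\Omega^2-12\Omega^4\varrho^2+\frac{6\Omega^2(r_b-r_s)}r+\frac{3\Omega^2(4r_s+3r_b)\sin^2\theta}r+\frac{3r_b(2r_s-r_b)}{2r^4}\,.
\eeq
The first-order term is constant, so the flat Laplacian suffices. We have $\nabla^2\varrho^2=4$, $\nabla^2r^{-4}=12r^{-6}$ and, on the equator, $\nabla^2(\sin^2\theta/r)=-2/r^3$. Therefore
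\beq
\label{p2}
D_\gamma^2R_\gamma=\frac{18r_b(2r_s-r_b)}{r^6}-\frac{6\Omega^2(4r_s+3r_b)}{r^3}-48\Omega^4\,.
\eeq

Finally, by \eqref{Aexp}, $a_1\simeq|\partial\Phi|^2/4$ is of second order, and $a_1^2$ can be dropped. Since $\nabla^2\Phi$ is constant,
\beq
\label{p3}
D_\gamma^2a_1=\frac12\,\partial_i\partial_j\Phi\,\partial_i\partial_j\Phi=\frac{3r_s^2}{4r^6}+\frac{\Omega^2r_s}{2r^3}+\Omega^4\,.
\eeq
Inserting \eqref{p1}, \eqref{p2} and \eqref{p3} in \eqref{a2gen}, all terms containing $\Omega$ cancel. The remaining ones give
\beq
a_2=\frac1{r^6}\Big(\frac{r_s^2}{40}+\frac{3r_sr_b}{10}+\frac{r_s^2}8\Big)=\frac{3r_s(r_s+2r_b)}{20\,r^6}\,,
\eeq
which is Eq.~\eqref{a2}.

\begin{thebibliography}{99}

\bibitem{BH} I.~Bah and P.~Heidmann, ``Topological stars and black holes,'' Phys. Rev. Lett. {\bf 126}, 151101 (2021).

\bibitem{BBD1} M.~Bianchi, D.~Bini and G.~Di Russo, ``Scalar perturbations of topological-star spacetimes,'' Phys. Rev. D {\bf 110}, 084077 (2024), arXiv:2407.10868.

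\bibitem{BBD2} M.~Bianchi, D.~Bini and G.~Di Russo, ``Scalar waves in a Topological Star spacetime: self-force and radiative losses,'' arXiv:2411.19612.

\bibitem{BBD3} G.~Di Russo, M.~Bianchi and D.~Bini, Phys. Rev. D {\bf 112}, 024002 (2025), arXiv:2502.21040.

\bibitem{BBD4} M.~Bianchi, D.~Bini and G.~Di Russo, Phys. Rev. D {\bf 112}, 044008 (2025), arXiv:2506.04876.

\bibitem{MBP} M.~Melis, R.~Brito and P.~Pani, ``Extreme mass ratio inspirals around topological stars,'' arXiv:2504.16156.

\bibitem{CDY} Z.~Cao, G.~Di Russo and C.~Yuan, ``Scalar perturbations of rotating topological stars,'' arXiv:2612.33430.

\bibitem{BPN} M.~J.~S.~Beach, E.~Poisson and B.~G.~Nickel, ``Self-force on a charge outside a five-dimensional black hole,'' arXiv:1404.1031.

\bibitem{TF} P.~Taylor and \'E.~\'E.~Flanagan, ``Static self-forces in a five-dimensional black hole spacetime,'' arXiv:1504.04622.

\bibitem{HFT} A.~I.~Harte, \'E.~\'E.~Flanagan and P.~Taylor, ``Self-forces on static bodies in arbitrary dimensions,'' arXiv:1603.00052.

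\bibitem{FZ} V.~P.~Frolov and A.~Zelnikov, Phys. Rev. D {\bf 85}, 124042 (2012).

\bibitem{DK} J.~S.~Dowker and G.~Kennedy, J. Phys. A {\bf 11}, 895 (1978).

\bibitem{Page} D.~N.~Page, Phys. Rev. D {\bf 25}, 1499 (1982).

\bibitem{CGR} Y.-Z.~Chu, W.~D.~Goldberger and I.~Z.~Rothstein, JHEP {\bf 03}, 013 (2006).

\bibitem{Cardoso} V.~Cardoso, L.~C.~B.~Crispino, C.~F.~B.~Macedo, H.~Okawa and P.~Pani, Phys. Rev. D {\bf 90}, 044069 (2014).

\bibitem{Keir} J.~Keir, arXiv:1404.7036.

\bibitem{Oxtoby} J.~C.~Oxtoby, {\it Measure and Category}, 2nd ed. (Springer, 1980).

\bibitem{DR} M.~Dafermos and I.~Rodnianski, arXiv:1010.5132.

\bibitem{Moretti} V.~Moretti, Commun. Math. Phys. {\bf 208}, 283 (1999).

\bibitem{Vass} P.~B.~Gilkey, {\it Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem}, 2nd ed. (CRC Press, 1995); D.~V.~Vassilevich, Phys. Rept. {\bf 388}, 279 (2003).

\bibitem{BO} L.~Barack and A.~Ori, Phys. Rev. D {\bf 66}, 084022 (2002).

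\bibitem{Geroch} R.~Geroch, J. Math. Phys. {\bf 12}, 918 (1971).

\bibitem{CD} V.~Cardoso and F.~Duque, arXiv:2204.05315.

\end{thebibliography}

\end{document}
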